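# Wireless MapReduce without Synchronization: The Exact Tradeoff and a Reduction to Wired Shuffling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study MapReduce over a full-duplex wireless interference network whose transmitters are not phase synchronized, or know the channel only up to a finite list of candidates. Arbitrary codes are allowed. For $K$ unsynchronized nodes and integer computation load $r$, we prove that the optimal communication load is exactly
$$\frac1K\Big(1-\frac rK\Big)\Big(1+\frac1r-\frac1{K-1}\Big).$$
The same formula holds when there are at least $K-1$ candidate channels. For $K>2r+1$ it is smaller than the best load of synchronized one-shot linear schemes. We then consider an arbitrary given file placement. When there are many candidate channels, $K$ times the wireless load is at least one plus the optimal wired load of that placement, up to an explicit error term. It is at most one plus the load of any balanced linear wired code. The last bound also holds with perfect channel knowledge.

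## I. Introduction

A MapReduce job [1] has three phases. Nodes first *Map* their stored files to intermediate values, then *Shuffle* these values among themselves, and finally *Reduce* them to outputs. Storing each file at $r$ nodes on average shortens the Shuffle phase. The optimal tradeoff for a noiseless shared link, which we call the *wired* problem, was found in [2].

Li, Chen and Wang [3] posed the problem for $K$ nodes on a wireless interference network. They showed that the best one-shot linear scheme has communication load $(1-r/K)/\min\{K,2r\}$. Their scheme makes the signals of different nodes cancel in the air, which requires exact channel knowledge and a common phase reference. They asked what the Shuffle phase costs when these are not fully available. They also asked how to treat an arbitrary given placement, and what is possible beyond one-shot linear schemes.

We answer the first question exactly for static channel uncertainty, over all schemes and placements. We also relate the second question to the wired problem.

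As an illustration, take four nodes, four output functions and six files, with one file stored at each pair of nodes. Every node lacks three intermediate values. Call the time needed to send one value over a clean link a *block*.

- If the nodes take turns broadcasting coded values as in [2], they need $6$ blocks.
- If they are synchronized, zero-forcing as in [3] needs $3$ blocks.
- If each transmitter is uncertain of the sign of its own carrier, we show that $3.5$ blocks are necessary and sufficient.

In general, the optimal load without synchronization is
$$\ell(r)\triangleq\frac1K\Big(1-\frac rK\Big)\Big(1+\frac1r-\frac1{K-1}\Big),\qquad r\in\{1,\dots,K\}.\tag{1}$$
Table I compares it with earlier schemes.

**Table I.** Communication loads for $K=10$.

| $r$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Coded TDMA [2] | 0.900 | 0.400 | 0.233 | 0.150 | 0.100 |
| One-shot linear, synchronized [3] | 0.450 | 0.200 | 0.117 | 0.075 | 0.050 |
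| Optimum without synchronization | 0.170 | 0.111 | 0.086 | 0.068 | 0.054 |

The converse must cover inputs that depend on each other in an arbitrary way. We observe one receiver in several channel states. Together these observations reveal all inputs, and the inputs must contain a complete wired shuffle.

Achievability uses two constructions. The first places desired symbols at the poles of a rational function and aligns all interference in its polynomial part. The second uses derivatives with respect to the channel gains to perform the decoding step of a linear wired code in the air.

***Related work:*** With perfect channel knowledge and synchronization, interference alignment was applied to this problem in [4]–[6]. The closest result is by Bi and Wigger [6]. They proved that (1) is a lower bound for *non-cooperative* schemes under the symmetric placement, and that synchronized cooperation beats it for certain parameters. Our converse restricts neither the scheme nor the placement. Other forms of limited channel knowledge were considered in [7], [8].

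Several of our tools have precedents.

- Observing a receiver in several states is the compound broadcast argument of [9]. For the broadcast channel, [10] and [11] showed that a large number of states removes the benefit of transmit cooperation.
- Lemma 2 and the coded messages in Section VI-B come from [2]. Combining coded multicasting with alignment appears in [12].
- Alignment on monomials is due to [13], [14].
- Separating Cauchy terms from Vandermonde terms is the idea of cross subspace alignment [15].
- Our derivative construction is an infinitesimal form of the channel pairing in [16]. Linear combinations are also computed over the air in [17].

Section II gives the model and Section III the results. Section IV contains examples. Sections V and VI prove the converse and achievability, and Section VII concludes. We write $[1:K]$ for $\{1,\dots,K\}$ and take logarithms in base $2$.

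## II. System model

***Map phase:*** There are $N$ files and $Q$ output functions, where $K$ divides $Q$. A placement $\mathcal M$ gives Node $k$ the files in $\mathcal M_k\subseteq[1:N]$, and every file is stored somewhere. The computation load is $r=\sum_k|\mathcal M_k|/N$. Let $\nu_S$ be the fraction of files stored at exactly the set $S$ of nodes.

Each pair of a function and a file has one intermediate value of $B$ bits. These values are independent and uniform, and their total size is $\Lambda=NQB$. Node $k$ computes the set $\mathcal P_k$ of all intermediate values of its files.

***Reduce phase:*** Each function is assigned to one node, and each node has $Q/K$ functions. Let $\mathcal G_k$ be the intermediate values that Node $k$ needs and does not have. Their size is $d_k\Lambda$, where
$$d_k=\frac1K\Big(1-\frac{|\mathcal M_k|}N\Big)=\frac1K\sum_{S\not\ni k}\nu_S .$$

***Shuffle phase and the channel:*** After removing its own signal, Node $k$ receives
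$$y_k(t)=\sum_{i\ne k}h^{\sigma}_{k,i}\,x_i(t)+z_k(t),\qquad t\in[1:T].\tag{2}$$
The noises are independent $\mathcal{CN}(0,1)$, and each input has average power at most $P$.

The state $\sigma$ is constant during the Shuffle phase. Decoders know it, while encoders know only the family of possible states. The input sequence of Node $i$ is an arbitrary function of $\mathcal P_i$ and of this family. As in [3]–[6], it does not depend on received signals. We consider two families.

**(P) Unknown phases.** Here $h^\sigma_{k,i}=\phi_i h_{k,i}$ with known gains $h_{k,i}$. The nodes form $K/g$ racks of $g$ nodes each, and the nodes of a rack share one phase. The state lists the phases of the racks, each from a set $\Phi$. The case $g=1$ means no synchronization. We allow either of two settings:

- *Varying gains.* The gain matrix is i.i.d. over time, has a bounded density with bounded support, and is known in advance. The set $\Phi$ is any subset of the unit circle with at least two points, for example the whole circle.
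- *Fixed gains.* The gain matrix is constant and $\Phi=\{1,-1\}$.

**(C) Candidate channels.** The gain matrix is one of $J$ known constant matrices. In this model we put $g=\lceil K/J\rceil$. The case $J=1$ is the model of [3].

All statements about constant gains hold for Lebesgue almost all values of the gains.

A load $L$ is *achievable* for $\mathcal M$ if the following holds. For every $P$ there are codes with which each Node $k$ decodes $\mathcal G_k$ from its output and $\mathcal P_k$, with error probability tending to zero as $B\to\infty$ uniformly in $\sigma$, and
$$\limsup_{P\to\infty}\ \limsup_{B\to\infty}\ \frac{T\log P}{\Lambda}\le L .$$
This is the normalization of [3]. Let $L^*(\mathcal M)$ be the infimum of achievable loads. Let $L^*(r)$ be the infimum of $L^*(\mathcal M)$ over all $N$ and all placements with computation load at most $r$.

***The wired problem:*** Each node broadcasts a function of $\mathcal P_i$ without noise, and each node must decode $\mathcal G_k$ with vanishing error. Let $L_{\rm wd}(\mathcal M)\le1$ be the infimum of the total number of broadcast bits divided by $\Lambda$.

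A *balanced linear code* cuts each intermediate value into $\beta$ pieces. Each Node $i$ broadcasts $v$ integer linear combinations $\Theta_{i,1},\dots,\Theta_{i,v}$ of its pieces. Every piece required by a node must be a rational linear combination of the broadcasts and of that node's own pieces. Let $L_{\rm lin}(\mathcal M)$ be the infimum of $Kv/(\beta NQ)$ over such codes. Reducing a code modulo a large prime shows that $L_{\rm wd}\le L_{\rm lin}$.

## III. Main results

**Theorem 1.** *Consider model (P) with $g=1$, or model (C) with $J\ge K-1$. Then*
$$L^*(r)=\ell(r),\qquad r\in\{1,\dots,K\},$$
*and $L^*$ is linear between consecutive integers. Moreover, every placement satisfies*
$$L^*(\mathcal M)\ \ge\ \sum_S\nu_S\,\ell(|S|),\tag{3}$$
*with equality whenever $\nu_S$ depends only on $|S|$.*

**Theorem 2.** *Let $\mathcal M$ be any placement, with computation load $r$. In both models,*
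$$K L^*(\mathcal M)\ \ge\ 1+L_{\rm wd}(\mathcal M)-\frac{2(r+1)g}{K}.\tag{4}$$
*In model (C), for every $J\ge1$,*
$$K L^*(\mathcal M)\ \le\ 1+L_{\rm lin}(\mathcal M).\tag{5}$$

**Corollary 1.** *In both models and for every integer $r\in[1:K]$,*
$$1+\frac1r-\frac{(2r+3)g}{K}\ \le\ K L^*(r)\ \le\ 1+\frac1r .$$

For fixed $r$, it follows that $KL^*(r)\to1+1/r$ whenever $g/K\to0$. Synchronizing racks of $o(K)$ nodes therefore gains nothing asymptotically. In model (C), the same limit holds as soon as $J\to\infty$, however slowly.

**Remark 1 (Comparison with one-shot schemes).** For $r<K$, we have $\ell(r)<(1-r/K)/(2r)$ exactly when $K>2r+1$. In this range, unsynchronized nodes outperform every synchronized one-shot linear scheme. For fixed $r$, the gain grows linearly in $K$. The schemes that achieve it use asymptotic alignment and need very long blocks or very high power.

**Remark 2 (Tightness of Theorem 2).** Suppose that a transitive group of node permutations preserves the fractions $\nu_S$. This includes cyclic, clustered and symmetric placements. Repeating a linear code once for each group element, on disjoint pieces, balances it. Thus $L_{\rm lin}$ is the least total load of any linear code.

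The bounds (4) and (5) then differ only by the error term and by any advantage of nonlinear wired codes. When there is no such advantage and $rg=o(K)$, model (C) has
$$L^*(\mathcal M)=\frac{1+L_{\rm wd}(\mathcal M)+o(1)}{K}.$$
A node spends time $1/K$ on receiving its own data, and all interference together costs a fraction $1/K$ of the wired shuffle time.

## IV. Examples

### A. The example of $K=Q=4$, $N=6$ and $r=2$

Halve every intermediate value. As in [2], Node $i$ forms three XORs of two halves, one for each pair $\mathcal D$ of other nodes. Each XOR is useful to both nodes in $\mathcal D$. Encode it as a signal $u_{i,\mathcal D}$. Choose distinct integers $\tau_{i,\mathcal D}$ and an auxiliary number $\xi$, and send
$$x_i=\sum_{\mathcal D}\frac{u_{i,\mathcal D}}{\xi-\tau_{i,\mathcal D}} .$$

Node 1 does not need $u_{2,\{3,4\}}$. Write $h_{1,2}=\gamma_{1,2}\,(\xi-\tau_{2,\{3,4\}})$. For nonzero integers $c$ and $c'$,
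$$h_{1,2}x_2=\gamma_{1,2}\Big[\sum_{\mathcal D}u_{2,\mathcal D}+\frac{c\,u_{2,\{1,3\}}}{\xi-\tau_{2,\{1,3\}}}+\frac{c'\,u_{2,\{1,4\}}}{\xi-\tau_{2,\{1,4\}}}\Big].$$
The unwanted signal has lost its pole. The same happens for Nodes 3 and 4, so Node 1 sees six poles and one constant term.

We take each $u_{i,\mathcal D}$ to be a polynomial of high degree in the $\gamma$'s. Multiplication by a $\gamma$ then barely enlarges the signal space, and unknown phases do not enlarge it at all. Seven dimensions of half a block each give $3.5$ blocks.

For the converse, suppose that a scheme uses $\lambda$ blocks. Node 1 needs three of them, so in each state its interference carries at most $\lambda-3$ blocks of information. Its outputs in three suitable states reveal $x_2,x_3,x_4$. Even given everything that Node 1 stores or wants, these inputs must complete an exchange of three values among Nodes 2, 3 and 4. That takes $3/2$ blocks. Hence $3(\lambda-3)\ge3/2$, and $\lambda\ge3.5$.

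### B. Computing a linear map in two dimensions

Let $J=1$. Node $i$ holds a polynomial $\Theta_i$ in the gains, and Node $k$ wants $\sum_{i\ne k}C_{k,i}\Theta_i$ for a given integer matrix $C$. Put
$$\partial=\sum_{k\ne i}C_{k,i}\frac{\partial}{\partial h_{k,i}},\qquad x_i=\Theta_i\,\xi-(\partial\Theta_i)\,\xi^2 .$$
Let $\psi_k=\sum_{i\ne k}h_{k,i}\Theta_i$. By the product rule, Node $k$ receives
$$\psi_k\,\xi+\Big(\sum_{i\ne k}C_{k,i}\Theta_i-\partial\psi_k\Big)\xi^2 .$$
It decodes both polynomials, differentiates the first, and adds the result to the second. The first dimension can be reused for further matrices $C$, each of which costs only one more dimension. This is the source of the sum in (5).

## V. Converse proofs

Fix a placement and codes that achieve the load $L$. We write $\alpha\lesssim\alpha'$ if $\alpha\le\alpha'+o(\Lambda)$, where first $B\to\infty$ and then $P\to\infty$. In particular, terms of order $T$ and Fano terms are negligible. With varying gains, all entropies are conditioned on the gains.

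Let $\bar X_i$ be the input sequence of Node $i$ with real and imaginary parts rounded down, and let $\bar X=(\bar X_1,\dots,\bar X_K)$. It does not depend on $\sigma$. For a set $R$ of nodes, let $\mathcal U_R$ collect $\mathcal P_k$ and $\mathcal G_k$ for all $k\in R$. We write $Y_k^\sigma$ for the output sequence in state $\sigma$, and $h(Z)=T\log\pi e$ for the entropy of a noise sequence.

### A. The inputs contain a wired shuffle

**Lemma 1.** *For every $k$, $H(\mathcal G_k\mid\bar X,\mathcal P_k)\lesssim0$.*

*Proof.* Fix a state. Fano's inequality gives
$$H(\mathcal G_k\mid\bar X,\mathcal P_k)\lesssim I(\mathcal G_k;Y_k^\sigma\mid\bar X,\mathcal P_k)\le h(Y_k^\sigma\mid\bar X)-h(Z).$$
Given $\bar X$, the output is known up to noise and bounded rounding errors. So the right side is $O(T)$. ∎

**Lemma 2** (cf. [2]). *For every nonempty $A\subseteq[1:K]$,*
$$f(A)\triangleq H(\bar X\mid\mathcal U_{A^c})\ \gtrsim\ \frac\Lambda K\sum_{S\subseteq A}\nu_S\,\frac{|A|-|S|}{|S|}.$$

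*Proof.* We use induction on $|A|$. For $|A|=1$ the right side is zero.

Let $|A|\ge2$. The inputs outside $A$ are functions of $\mathcal U_{A^c}$, so $\sum_{k\in A}H(\bar X_k\mid\mathcal U_{A^c})\ge f(A)$. By the chain rule, and since $\bar X_k$ is a function of $\mathcal P_k$,
$$(|A|-1)f(A)\ \ge\ \sum_{k\in A}H(\bar X\mid\bar X_k,\mathcal U_{A^c})\ \ge\ \sum_{k\in A}H(\bar X\mid\mathcal P_k,\mathcal U_{A^c}).$$
The $k$-th term on the right equals $I(\mathcal G_k;\bar X\mid\mathcal P_k,\mathcal U_{A^c})+f(A\setminus k)$. By Lemma 1,
$$I(\mathcal G_k;\bar X\mid\mathcal P_k,\mathcal U_{A^c})\gtrsim H(\mathcal G_k\mid\mathcal P_k,\mathcal U_{A^c})=\frac\Lambda K\sum_{S\subseteq A\setminus k}\nu_S .$$
Apply the induction hypothesis to $f(A\setminus k)$. For each $k\in A\setminus S$, the term $\nu_S\Lambda/K$ receives the coefficient
$$1+\frac{|A|-1-|S|}{|S|}=\frac{|A|-1}{|S|}.$$
Summing over $k$ and dividing by $|A|-1$ gives the claim. ∎

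### B. The interference reveals the inputs

For a set $R$ of nodes and states $\sigma_1,\dots,\sigma_b$, form the matrix $(h^{\sigma_m}_{k,i})$. Its rows are indexed by $(k,m)\in R\times[1:b]$ and its columns by $i\notin R$. We say that the states *resolve* $R$ if this matrix has full column rank, almost surely in the case of varying gains.

**Lemma 3.** *We have $L\ge d_k$ for all $k$. If $b$ states resolve $R$, then*
$$H(\bar X\mid\mathcal U_R)\ \lesssim\ b\sum_{k\in R}(L-d_k)\Lambda .$$

*Proof.* In each state, Fano's inequality gives
$$d_k\Lambda\lesssim h(Y_k^\sigma\mid\mathcal P_k)-h(Y_k^\sigma\mid\mathcal U_{\{k\}}).$$
The power constraint gives $h(Y_k^\sigma\mid\mathcal P_k)-h(Z)\lesssim L\Lambda$. Hence
$$0\le h(Y_k^\sigma\mid\mathcal U_{\{k\}})-h(Z)\lesssim(L-d_k)\Lambda.\tag{6}$$
This proves the first claim.

Now feed the same inputs to the channel in all $b$ states, with independent noises. Let $\mathbf Y$ collect the outputs of the nodes in $R$. Conditioning reduces entropy, so (6) gives
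$$I(\bar X;\mathbf Y\mid\mathcal U_R)\le\sum_{k\in R}\sum_{m=1}^b\big[h(Y_k^{\sigma_m}\mid\mathcal U_{\{k\}})-h(Z)\big]\lesssim b\sum_{k\in R}(L-d_k)\Lambda .$$

It remains to show that $H(\bar X\mid\mathbf Y,\mathcal U_R)=O(T)$. The inputs of $R$ are known from $\mathcal U_R$. Subtract them and apply a left inverse of the matrix above. This estimates every other input symbol with an error variance $\rho$ that does not depend on $P$.

A rounded symbol with such an estimate has conditional entropy at most $\log(1+\rho)+O(1)$. For constant gains the proof is complete. For varying gains, $\rho\le C/|\Delta|^2$, where $C$ is a constant and $\Delta$ is a maximal minor that is a nonzero polynomial in the gains. The gains have bounded density and bounded support, so $\mathbb E\log(1+\rho)<\infty$. ∎

We use two choices of resolving states.

1. *If $g=1$ in (P), or $J\ge K-1$ in (C), then $K-1$ states resolve each single node $k$.* In (C) the matrix is square and generic. In (P), take distinct $\phi,\phi'\in\Phi$. Use the state in which all phases equal $\phi$. For all but one of the nodes $i\ne k$, also use the state in which only $\phi_i$ is changed to $\phi'$. Differences of rows isolate $K-2$ inputs, and the first row gives the last one.

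2. *In both models, $\lceil K/g\rceil$ states resolve each set $R$ of $g$ nodes.* In (C) we have $\lceil K/g\rceil\le J$, and the matrix is generic with at least $K$ rows. In (P), change the phase of one rack at a time, as above. This isolates the contribution of every rack to the $g$ outputs. Each contribution involves a generic matrix with $g$ rows and at most $g$ columns.

### C. Converse for Theorem 1

Apply Lemma 3 with $R=\{k\}$ and $b=K-1$, and Lemma 2 with $A=[1:K]\setminus k$. This gives
$$L\ \ge\ d_k+\frac1{K(K-1)}\sum_{S\not\ni k}\nu_S\frac{K-1-|S|}{|S|}=\frac1K\sum_{S\not\ni k}\nu_S\Big(1+\frac1{|S|}-\frac1{K-1}\Big).$$
A set $S$ misses a fraction $1-|S|/K$ of the nodes. Averaging over $k$ therefore proves (3).

With $c=(K-2)/(K-1)$, we have $K^2\ell(\theta)=cK-1-c\theta+K/\theta$. This function is convex and decreasing, and so is its linear interpolation between integers. Since $\sum_S\nu_S|S|\le r$, Jensen's inequality shows that $L^*(r)$ is at least this interpolation at $r$.

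### D. Converse for Theorem 2 and Corollary 1

We first show that
$$L_{\rm wd}(\mathcal M)\,\Lambda\lesssim H(\bar X).\tag{7}$$
Regard longer intermediate values as many independent copies of the present ones, and run the wireless encoders on each copy. With varying gains, the gains serve as common randomness, which can be fixed afterwards.

By the Slepian–Wolf theorem [19], the nodes can make $\bar X$ known to everyone with total rate arbitrarily close to $H(\bar X)$. Next, for each $k$ and each $S\not\ni k$, one node of $S$ broadcasts a bin index of the part of $\mathcal G_k$ stored at $S$. By Lemma 1 and the same theorem, a rate $o(\Lambda)$ suffices for this. The result is a wired code, which proves (7).

Let $R$ consist of the $g$ nodes that store the fewest files. Then
$$H(\mathcal U_R)\le\frac{g(r+1)}K\Lambda,\qquad \sum_{k\in R}(L-d_k)\le\frac{g\,\delta}K,\qquad\text{where }\ \delta\triangleq KL-1+\frac rK .$$
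Lemma 3 shows that $\delta\ge0$. We apply it with $b=\lceil K/g\rceil$, so that $bg\le K+g$, and obtain
$$H(\bar X)\le H(\bar X\mid\mathcal U_R)+H(\mathcal U_R)\lesssim\Big[\Big(1+\frac gK\Big)\delta+\frac{g(r+1)}K\Big]\Lambda .\tag{8}$$

Let $\omega\le1$ satisfy $\omega\Lambda\lesssim H(\bar X)$. If $\delta<1$, then (8) gives $\delta\ge\omega-(r+2)g/K$. If $\delta\ge1$, this inequality is trivial. In both cases
$$KL=1+\delta-\frac rK\ \ge\ 1+\omega-\frac{2(r+1)g}K .$$

By (7) we may take $\omega=L_{\rm wd}(\mathcal M)$, which proves (4). By Lemma 2 with $A=[1:K]$ and Jensen's inequality, we may also take $\omega=1/r-1/K$. This proves the lower bound in Corollary 1.

## VI. Achievability proofs

### A. Reading coefficients from the received signal

Let $\zeta$ collect an auxiliary complex variable $\xi$ and all gains $h_{k,i}$ with $k\ne i$. In model (C), it includes the gains of all candidates. A *design of dimension $D\ge2$* has the following properties.

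- Each input is a linear combination of data symbols known to its node. The coefficients are rational functions of $\zeta$.
- For each Node $k$ there are linearly independent rational functions $F_1,\dots,F_D$ such that, in every state, its noiseless output is $\sum_m c_mF_m(\zeta)$.
- Each $c_m$ is a linear form in the data symbols. Its coefficients may depend on the state but not on $\zeta$. For constant gains they are integers.

We use the following theorem of Kleinbock [18, Theorem 1.1]. Let $f_1,\dots,f_n$ be holomorphic on a connected open subset of $\mathbb C^d$, and suppose that $1,f_1,\dots,f_n$ are linearly independent over $\mathbb R$. Then for almost every point $\zeta$ and every $\kappa>(n-1)/2$, the inequality
$$\Big|c_0+\sum_{m=1}^nc_mf_m(\zeta)\Big|\le\Big(\max_{m\ge1}|c_m|\Big)^{-\kappa}$$
has only finitely many integer solutions with $(c_1,\dots,c_n)\ne0$.

**Lemma 4.** *Consider a design of dimension $D$.*

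*(a) For almost all constant gains there is a $\xi$ with the following property. Let $\varepsilon>0$, and let the data symbols lie in $[1:q]$ with $q=\lfloor P^{1/(D+\varepsilon)}\rfloor$. Then each node recovers all its $c_m$ from one channel use. The error probability tends to zero as $P\to\infty$, uniformly in the data and the state.*

*(b) With varying gains, send the same unit-power data symbols over $D$ channel uses. Then each node obtains every $c_m$ in Gaussian noise of variance $\rho/P$. Here $\rho$ depends only on the gains and is almost surely finite.*

*Proof.* (a) Apply Kleinbock's theorem to $F_2/F_1,\dots,F_D/F_1$. For almost every $\zeta$, no nontrivial integer combination of the $F_m$ vanishes. Hence, for some $C>0$ and every nonzero $c\in\mathbb Z^D$,
$$\Big|\sum_mc_mF_m(\zeta)\Big|\ge C\,\|c\|_\infty^{-(D-2)/2-\varepsilon/4}.$$
By Fubini's theorem, for almost all gains there is a $\xi$ for which this holds at every node.

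The inputs and the $c_m$ are $O(q)$. Scale all inputs by a common factor of order $\sqrt P/q$ to meet the power constraint. Received points with different coefficient vectors are then at distance at least a constant times
$$\sqrt P\,q^{-D/2-\varepsilon/4}\ \ge\ P^{\varepsilon/(4(D+\varepsilon))}.$$
This tends to infinity, so nearest-point decoding succeeds.

(b) By linear independence, $\det(F_m(\zeta_t))_{t,m\in[1:D]}$ is a nonzero rational function of $\zeta_1,\dots,\zeta_D$. Fix $\xi_1,\dots,\xi_D$ so that, for every node, it remains a nonzero function of the gains. It is then almost surely nonzero. Scale the inputs of the block by $\sqrt P$ times a common function of the gains, chosen to meet the power constraint. Each receiver inverts its matrix. ∎

Lemma 4 lets each data symbol carry $1/D$ degrees of freedom.

In case (a), this holds for every data symbol that a receiver can compute from the $c_m$ and its side information. Errors in different channel uses are caused by independent noises. An outer code that corrects a small fraction of errors removes them, and by the Gilbert–Varshamov bound its relative rate tends to one as $P\to\infty$. Finally let $\varepsilon\to0$.

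In case (b), it holds for every data symbol of which some $c_m$ is a known nonzero multiple. For a multiple $c$, a Gaussian code achieves $D^{-1}\mathbb E\log(1+|c|^2P/\rho)$ bits per channel use. By Fatou's lemma, this is at least $(1-o(1))D^{-1}\log P$.

### B. Achievability for Theorem 1 and Corollary 1

The scheme works in both models, for every $g$ and $J$. Let $r<K$ be an integer, and store equally many files at each $r$-subset of nodes.

***Coded messages.*** For $k\notin S$, split the values that Node $k$ needs from the files stored at $S$ into $r$ equal parts, labelled by the nodes of $S$. Each part has size $\Lambda/\big(Kr\binom Kr\big)$.

For each Node $i$ and each $r$-set $\mathcal D\not\ni i$, define a message $s=(i,\mathcal D)$. It is the XOR, over $k\in\mathcal D$, of the part labelled $i$ that Node $k$ needs from the files stored at $(\mathcal D\cup i)\setminus k$.

Node $i$ knows this message. Each $k\in\mathcal D$ knows all its terms but one, and recovers that term. It therefore suffices to deliver every message $(i,\mathcal D)$ to all nodes of $\mathcal D$. Each node must receive
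$$d=(K-1)\binom{K-2}{r-1}$$
messages. From every other node, there are $e=\binom{K-2}{r}$ messages that it does not need.

***Inputs.*** Give the messages distinct integers $\tau_s$. For $k\ne i$ define
$$p_{k,i}(\xi)=\prod_{s=(i,\mathcal D):\ k\notin\mathcal D}(\xi-\tau_s),\qquad \gamma_{k,i}=\frac{h_{k,i}}{p_{k,i}(\xi)} .$$
Each $p_{k,i}$ has degree $e$ and integer coefficients. In model (C), introduce one variable $\gamma_{k,i}$ for each candidate. Let $\Gamma$ be the total number of these variables. The change of variables $(h,\xi)\mapsto(\gamma,\xi)$ is rational with a rational inverse, so it preserves linear independence.

Let $u_s(\gamma)$ be a polynomial of degree less than $\eta$ in each variable. Its $\eta^\Gamma$ coefficients are the data symbols of message $s$. Node $i$ sends
$$x_i=\sum_{s=(i,\mathcal D)}\frac{u_s(\gamma)}{\xi-\tau_s}.$$

***Outputs.*** Polynomial division gives
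$$\frac{p_{k,i}(\xi)}{\xi-\tau_s}=\frac{p_{k,i}(\tau_s)}{\xi-\tau_s}+\big(\text{an integer polynomial of degree less than }e\big).$$
For $s=(i,\mathcal D)$, the integer $p_{k,i}(\tau_s)$ is nonzero exactly when $k\in\mathcal D$. So the noiseless output of Node $k$ is
$$\sum_{m=0}^{e-1}\psi_m(\gamma)\,\xi^m+\sum_{s=(i,\mathcal D):\ k\in\mathcal D}\frac{\phi_i\,p_{k,i}(\tau_s)\,\gamma_{k,i}\,u_s(\gamma)}{\xi-\tau_s},\tag{9}$$
where the $\psi_m$ are polynomials of degree at most $\eta$ in each variable. In model (C), $\phi_i=1$ and $\gamma_{k,i}$ belongs to the actual state.

The $e$ powers of $\xi$ and the $d$ partial fractions in (9) are linearly independent. Multiplying them by the monomials in $\gamma$ of degree at most $\eta$ in each variable gives a design of dimension
$$D=(d+e)(\eta+1)^\Gamma .$$
For fixed gains, $\phi_i=\pm1$, so the coefficients are integers as required. Every data symbol wanted by Node $k$ appears in (9) as one coefficient, multiplied by a known nonzero number.

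***Load.*** By Lemma 4, each message receives $\eta^\Gamma/D$ degrees of freedom, and this tends to $1/(d+e)$ as $\eta\to\infty$. We have
$$d=r\binom{K-1}r,\qquad e=\frac{K-1-r}{K-1}\binom{K-1}r .$$
The load is therefore
$$\frac{d+e}{Kr\binom Kr}=\frac{K-r}{K^2}\Big(1+\frac{K-1-r}{r(K-1)}\Big)=\ell(r).$$

For $r=K$ nothing has to be sent. If $\nu_S$ depends only on $|S|$, run the scheme separately for each value of $|S|$. This gives equality in (3) and the linear interpolation between integers, which completes the proof of Theorem 1. Since $K\ell(r)\le1+1/r$, it also completes the proof of Corollary 1.

### C. Achievability for Theorem 2

Consider model (C) and a balanced linear code with parameters $\beta$ and $v$. Each node requires at most $w=\beta NQ/K$ pieces. Clear the denominators in the decoding rules. This gives integers $C_{k,i}(l,m)$ such that Node $k$ can compute its $l$-th required piece from its own pieces and
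$$\sum_{i\ne k}\sum_{m=1}^vC_{k,i}(l,m)\,\Theta_{i,m}.\tag{10}$$
For unused indices $l\le w$, set these integers to zero.

Represent each piece by a polynomial in the $\Gamma=JK(K-1)$ gains $h^\sigma_{k,i}$, of degree less than $\eta$ in each of them. Its coefficients are the data symbols, obtained by applying the outer code to the piece. Each $\Theta_{i,m}$ is then an integer polynomial known to Node $i$. Define
$$\partial_{l,m}=\sum_{\sigma=1}^J\sum_{k\ne i}C_{k,i}(l,m)\frac{\partial}{\partial h^\sigma_{k,i}},$$
and let Node $i$ send
$$x_i=\sum_{m=1}^v\Theta_{i,m}\,\xi^m-\sum_{l=1}^w\Big(\sum_{m=1}^v\partial_{l,m}\Theta_{i,m}\Big)\xi^{v+l}.$$

In state $\sigma$, the noiseless output of Node $k$ is $\sum_m\psi_m\xi^m+\sum_l\chi_l\,\xi^{v+l}$, where
$$\psi_m=\sum_{i\ne k}h^\sigma_{k,i}\Theta_{i,m},\qquad \chi_l=-\sum_{m=1}^v\sum_{i\ne k}h^\sigma_{k,i}\,\partial_{l,m}\Theta_{i,m}.$$
These are integer polynomials of degree at most $\eta$ in each gain. We thus have a design of dimension $(v+w)(\eta+1)^\Gamma$. By Lemma 4(a), Node $k$ recovers all the $\psi_m$ and $\chi_l$ as polynomials.

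In every state, $\partial_{l,m}h^\sigma_{k,i}=C_{k,i}(l,m)$. The product rule therefore gives
$$\chi_l+\sum_{m=1}^v\partial_{l,m}\psi_m=\sum_{i\ne k}\sum_{m=1}^vC_{k,i}(l,m)\,\Theta_{i,m}.$$
This is (10), so Node $k$ obtains all its required pieces.

As $\eta\to\infty$, each piece of $B/\beta$ bits receives $1/(v+w)$ degrees of freedom. The load is
$$\frac{v+w}{\beta NQ}=\frac1K\Big(1+\frac{Kv}{\beta NQ}\Big).$$
Taking the infimum over codes proves (5). ∎

## VII. Conclusion

We determined the computation–communication tradeoff of wireless MapReduce for every number of nodes and every computation load, when the transmitters have unknown static phases or face at least $K-1$ candidate channels. For a given placement, we bounded the wireless load from both sides in terms of the wired load.

Some questions are not settled here. With perfect channel knowledge and synchronization our upper bounds remain valid, but we do not determine the exact tradeoff. The bounds of Theorem 2 need not meet if the best wired code is nonlinear or cannot be balanced, and (5) is proved only for model (C). Finally, our converses do not cover encoders that use their received signals, since such encoders could learn a static state.

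## References

[1] J. Dean and S. Ghemawat, "MapReduce: Simplified data processing on large clusters," in *Proc. OSDI*, 2004.

[2] S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," *IEEE Trans. Inf. Theory*, 2018.

[3] F. Li, J. Chen, and Z. Wang, "Wireless MapReduce distributed computing," arXiv:1802.00894.

[4] Y. Bi, M. Wigger, P. Ciblat, and Y. Wu, "DoF of a cooperative X-channel with an application to distributed computing," arXiv:2201.11149.

[5] Y. Bi, M. Wigger, and Y. Wu, "Normalized delivery time of wireless MapReduce," *IEEE Trans. Inf. Theory*, 2024. See also arXiv:2210.06621.

[6] Y. Bi and M. Wigger, "Necessity of cooperative transmissions for wireless MapReduce," arXiv:2601.11844.

[7] S. Ha, J. Zhang, O. Simeone, and J. Kang, "Wireless Map-Reduce distributed computing with full-duplex radios and imperfect CSI," in *Proc. IEEE SPAWC*, 2019.

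[8] Y. Lu and S. A. Jafar, "Blind interference alignment for MapReduce: Exploiting side-information with reconfigurable antennas," arXiv:2404.09141.

[9] H. Weingarten, S. Shamai, and G. Kramer, "On the compound MIMO broadcast channel," in *Proc. Information Theory and Applications Workshop*, 2007.

[10] T. Gou, S. A. Jafar, and C. Wang, "On the degrees of freedom of finite state compound wireless networks," *IEEE Trans. Inf. Theory*, 2011.

[11] M. A. Maddah-Ali, "On the degrees of freedom of the compound MISO broadcast channels with finite states," in *Proc. IEEE ISIT*, 2010.

[12] J. Hachem, U. Niesen, and S. Diggavi, "Degrees of freedom of cache-aided wireless interference networks," arXiv:1606.03175.

[13] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless X networks," arXiv:0711.2824.

[14] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282.

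[15] Z. Jia, H. Sun, and S. A. Jafar, "Cross subspace alignment and the asymptotic capacity of X-secure T-private information retrieval," *IEEE Trans. Inf. Theory*, 2019.

[16] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[17] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, 2012.

[18] D. Kleinbock, "Baker–Sprindžuk conjectures for complex analytic manifolds," arXiv:math/0210369.

[19] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
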